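\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\LA}{\langle}
\newcommand{\RA}{\rangle}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Matrix identities in exponentially large characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every identity with forms for $n\times n$ matrices over an infinite field comes from identities over the integers. Procesi asked whether the same is true for ordinary polynomial identities. In the known counterexamples the characteristic $p$ is small compared with any exponential function of $n$. We prove that the answer is negative for \emph{every} prime $p\leq 2^{n/10000}$, already for polynomials in two variables of degree at most $n^4$. In particular, no subexponential lower bound on $p$ makes the identities of $n\times n$ matrices, the Hilbert series of the algebra of generic matrices, or the codimensions independent of the characteristic.

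More precisely, the quotient of the ring of matrices with forms by the ring of two generic matrices contains an element of any given order $m\leq 2^{n/10000}$. It also contains elements of doubly exponential order. A similar result is obtained for identities with transposition.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Throughout the paper $p$ is a prime and $\FF$ is an infinite field of characteristic $p$. Rings are associative with unity, and logarithms are to the base two.

\subsection{Notations}

Let $X=(x_{ij})$ and $Y=(y_{ij})$ be generic $n\times n$ matrices over
$$R=\ZZ[x_{ij},y_{ij}\,|\,1\leq i,j\leq n].$$
We use the following notions.
\begin{enumerate}
\item[$\bullet$] $\G_n\subset M_n(R)$ is the \emph{ring of generic matrices}, generated by $X$ and $Y$.

\item[$\bullet$] $\C_n\subset M_n(R)$ is the ring of \emph{matrices with forms}. It is generated by $\G_n$ and the coefficients of the characteristic polynomials of elements of $\G_n$.

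\item[$\bullet$] An \emph{integer identity} is a polynomial identity of the ring $M_n(\ZZ)$. For $G\in\ZZ\LA x,y\RA$ this means that $G(X,Y)=0$. Similarly, $G$ is an identity of $M_n(\FF)$ if and only if $G(X,Y)\equiv0 \pmod p$.

\item[$\bullet$] A prime $p$ is \emph{exceptional} for $n$ if some identity of $M_n(\FF)$ with coefficients in $\ZZ$ is not congruent modulo $p$ to an integer identity.
\end{enumerate}
An identity of the last kind in two variables exists exactly when the abelian group $M_n(R)/\G_n$ has $p$-torsion. Equivalently, the map from $\G_n$ onto the algebra of generic matrices over $\ZZ/p\ZZ$ has kernel larger than $p\,\G_n$.

Our main results are:
\begin{enumerate}
\item[$\bullet$] every prime $p\leq 2^{n/10000}$ is exceptional for $n$ (see Theorem~\ref{theo_main} and Corollary~\ref{cor_main});

\item[$\bullet$] the group $M_n(R)/\G_n$ has elements of order at least $2^{2^{c\sqrt[3]{n}}}$ for some $c>0$ and all large $n$ (see Theorem~\ref{theo_main});

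\item[$\bullet$] identities with transposition depend on the characteristic for exponentially large primes as well (see Theorem~\ref{theo_T}).
\end{enumerate}

\subsection{Results for $\G_n$}

In characteristic zero the trace identities of matrices were described by Razmyslov~\cite{Razmyslov} and Procesi~\cite{Procesi76}. Donkin~\cite{Donkin} and Zubkov~\cite{Zubkov} found the generators and relations of the algebra of matrices with forms in all characteristics, and Lopatin~\cite{Lopatin} reduced these relations to a finite basis. The outcome does not depend on $p$: all identities with forms come from identities over $\ZZ$ (see also~\cite{DP}). One motivation for this theory, stated in~\cite{Lopatin}, is its application to the ordinary identities of $M_n(\FF)$. It is therefore natural to ask how much of this uniformity survives when the forms are eliminated.

Procesi~\cite{Procesi67} asked whether exceptional primes exist at all; the statement that they do not is known as Procesi's conjecture. Schelter~\cite{Schelter} showed that $p=2$ is exceptional for $n=2$. This case was studied further by Asparouhov, Drensky, Koev and Tsiganchev~\cite{ADKT}, and its multilinear identities of degree at most seven were recently described in~\cite{Santos}. Kemer~\cite{Kemer} proved that every prime $p$ is exceptional for some $n\leq p$. On the positive side, Kemer and Averyanov~\cite{KA} verified the conjecture for two generic $3\times3$ matrices when $p>3$. We know of no earlier argument giving exceptional primes that grow faster than linearly in $n$.

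One might hope that the conjecture becomes true for $p>n$, or at least for $p$ larger than a polynomial in $n$. Theorem~\ref{theo_main} rules this out. The situation resembles Williamson's torsion explosion in modular representation theory~\cite{Williamson}, although the proofs are unrelated. We do not give an upper bound for exceptional primes, and we do not consider the finite basis problem here.

The proof shows that the identities of $M_n$ can simulate a system of linear equations whose size is proportional to $n$. In Section~\ref{section3} we pass from identities in two variables to functions on the Eulerian tours of a quiver. This combines two classical devices: Swan's use of Eulerian paths~\cite{Swan}, and Formanek's encoding of a noncommutative polynomial by a commutative polynomial in eigenvalues~\cite{Formanek}. Section~\ref{section4} contains the main construction. It produces a quiver whose tours are forced to obey given Boolean constraints. Expressing constraints by the absence of cycles is familiar from complexity theory (cf.~\cite{Papadimitriou}). In Section~\ref{section5} we choose the constraints and complete the proof. The proofs are self-contained, and no attempt is made to optimize the constants.

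\subsection{Results for matrices with transposition}

For $p\neq2$ the identities with forms of matrices with transposition were also reduced to a finite basis in~\cite{Lopatin}. The identities with transposition but without forms are known for $n=2$ (see~\cite{CK}). In Section~\ref{section6} we show that for large $n$ they fail to lift to $\ZZ$ for exponentially large $p$.

\section{Torsion}\label{section2}

The following theorem and its corollary are proved in Section~\ref{section5}.

\begin{theo}\label{theo_main}
The abelian group $M_n(R)/\G_n$ contains an element of order $m$ in each of the following cases:
\begin{enumerate}
\item[1.] $m\geq2$ is arbitrary and $n\geq 10^4\log m$;

\item[2.] $m=2^q-1$, where $q\geq2$, and $n\geq C(\log q)^3$ for a certain absolute constant $C$.
\end{enumerate}
In both cases the element can be represented by $\frac1m F(X,Y)$ for some $F\in\ZZ\LA x,y\RA$ of degree at most $n^4$.
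\end{theo}

Denote by $c_N(A)$ the $N$-th codimension of an algebra $A$. This is the dimension of the space of multilinear polynomials in $N$ variables modulo the identities of $A$.

\begin{cor}\label{cor_main}
Assume that $p\leq 2^{n/10000}$, or that $p$ divides $2^q-1$ and $n\geq C(\log q)^3$. Then the following hold.
\begin{enumerate}
\item[(a)] The algebra $M_n(\FF)$ has an identity in two variables, of degree at most $n^4$, that does not follow from the integer identities. In particular, $p$ is exceptional for $n$.

\item[(b)] The algebras generated by two generic $n\times n$ matrices over $\FF$ and over $\QQ$ have different Hilbert series.

\item[(c)] If $p>n^4$, then $c_N(M_n(\FF))<c_N(M_n(\QQ))$ for all $N\geq n^4$.
\end{enumerate}
\end{cor}

\begin{remark}
The matrix $\frac1m F(X,Y)$ from Theorem~\ref{theo_main} has entries in $R$ and is equivariant under conjugation. By Donkin's theorem over $\ZZ$ (see~\cite{Donkin},~\cite{DP}) it lies in $\C_n$. So it is an integral expression with forms from which the forms can be eliminated over $\QQ$, but every elimination has a common denominator divisible by $m$.
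\end{remark}

\begin{remark}
By part~2 of Theorem~\ref{theo_main}, a Mersenne prime $p$ is exceptional as soon as $n$ exceeds a constant multiple of $(\log\log p)^3$. If there are infinitely many Mersenne primes, then exceptional primes reach doubly exponential size for infinitely many $n$.
\end{remark}

\section{Identities and tours}\label{section3}

Let $\Q$ be a finite quiver with a distinguished vertex $*$, called the \emph{hub}. Its arrows will be called \emph{wires}, and $W\geq1$ denotes their number. Assume that each vertex $v$ has the same number $\deg v\geq1$ of incoming and outgoing wires. Fix positive integer \emph{weights} $k_v$ such that
\begin{equation}\label{eq_weights}
W+\sum_v k_v\;\leq\; n\;\leq\; 2k_*.
\end{equation}
Paths are read from left to right. We introduce the following notions.
\begin{enumerate}
\item[$\bullet$] A \emph{tour} is a path from $*$ to $*$ that uses every wire exactly once. We assume that tours exist.

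\item[$\bullet$] A \emph{colouring} $\ka$ consists of integers $e_v\geq1$ with $e_*=1$, together with a colour from $\{1,\ldots,e_v\}$ for each end of a wire at $v$. The two ends of a wire are coloured independently. The \emph{cost} of $\ka$ is $W+\sum_v k_ve_v$.

\item[$\bullet$] A tour \emph{respects} $\ka$ if each of its wires ends in the colour in which the next wire starts. For a function $g$ on the set of tours, $g[\ka]$ is the sum of $g(\om)$ over the tours $\om$ that respect $\ka$.

\item[$\bullet$] A function $g$ is \emph{null} if $g[\ka]=0$ for all colourings of cost at most $n$. It is \emph{null modulo $m$} if all these values are divisible by $m$.
\end{enumerate}

Define a quiver $\widehat{\Q}$ as follows. Replace each vertex $v$ by a \emph{chain} $v_1\to v_2\to\cdots\to v_{k_v}$. Replace each wire $a$ from $v$ to $v'$ by a new vertex $a$ and two arrows $v_{k_v}\to a\to v'_1$. By~\eqref{eq_weights}, $\widehat{\Q}$ has at most $n$ vertices; we order them linearly. It has no parallel arrows, so a path is determined by its sequence of vertices.

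A tour $\om$ gives a path
$$\widehat{\om}=(u_0(\om),\ldots,u_d(\om))$$
from $*_1$ to $*_{k_*}$, which runs through the whole chain of $v$ at each visit of $\om$ to $v$. These are exactly the paths from $*_1$ to $*_{k_*}$ that pass through each vertex $a$ once. The number of visits of $\widehat{\om}$ to a given vertex does not depend on $\om$, and lies between $1$ and $W+1\leq n$. Hence $d$ does not depend on $\om$, and $d+1\leq n^2$.

Let $\Oo=\ZZ[t_u]$ be the polynomial ring with one variable for each vertex $u$ of $\widehat{\Q}$. For $G\in\Oo\LA x,y\RA$ define $\widetilde{G}\in\Oo[T_0,\ldots,T_d]$ by the $\Oo$-linear rule
$$y^{b_0}xy^{b_1}x\cdots xy^{b_d}\mapsto T_0^{b_0}T_1^{b_1}\cdots T_d^{b_d},$$
where monomials whose degree in $x$ differs from $d$ are sent to zero. If $G$ is homogeneous of degree $d$ in $x$ and $D=\diag(\la_1,\ldots,\la_n)$, then
\begin{equation}\label{eq_entry}
G(X,D)_{i_0i_d}=\sum_{i_1,\ldots,i_{d-1}}\widetilde{G}(\la_{i_0},\ldots,\la_{i_d})\,x_{i_0i_1}\cdots x_{i_{d-1}i_d}.
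\end{equation}
We associate with $G$ the following $\Oo$-valued function on tours:
$$\Theta(G)(\om)=\widetilde{G}(t_{u_0(\om)},\ldots,t_{u_d(\om)}).$$

\begin{lemma}\label{lemma_down}
If $G\in\ZZ\LA x,y\RA$ is an integer identity, then $\Theta(G)$ is null.
\end{lemma}
\begin{proof}
Homogeneous components of $G$ are integer identities, so we can assume that $G$ has degree $d$ in $x$. Let $\ka$ be a colouring of cost at most $n$. Take as matrix indices the wires $a$ and the pairs $(v_i,c)$, where $1\leq i\leq k_v$ and $1\leq c\leq e_v$. Their number is the cost of $\ka$, so $G$ vanishes on matrices of this size over any commutative ring.

Let $D$ be diagonal, with entry $t_a$ at the index $a$ and entry $t_{v_i}$ at the index $(v_i,c)$. Let $A$ have the following non-zero entries:
\begin{enumerate}
\item[$\bullet$] $1$ in position $((v_i,c),(v_{i+1},c))$;

\item[$\bullet$] for a wire $a$ from $v$ to $v'$ that starts in colour $c$ and ends in colour $c'$, a new variable $\xi_a$ in position $((v_{k_v},c),a)$, and $1$ in position $(a,(v'_1,c'))$.
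\end{enumerate}
Consider the entry of $G(A,D)=0$ in position $((*_1,1),(*_{k_*},1))$. By~\eqref{eq_entry}, the coefficient of $\prod_a\xi_a$ in this entry is $\Theta(G)[\ka]$.
\end{proof}

The next lemma goes in the opposite direction.

\begin{lemma}\label{lemma_up}
Let $f$ be an integer function on tours that is null modulo $m$. Then there is $F\in\Oo\LA x,y\RA$ of degree at most $n^4$ in $x,y$ such that
$$F(X,Y)\equiv0\pmod m\quad\text{and}\quad \Theta(F)=Pf,$$
where $P$ is a product of differences $t_u-t_{u'}$ with $u\neq u'$.
\end{lemma}
\begin{proof}
Put $\Lambda_u(T)=\prod_{u'\neq u}(T-t_{u'})$. Let $F$ be homogeneous of degree $d$ in $x$, with
\begin{equation}\label{eq_F}
\widetilde{F}=\sum_{\om}f(\om)\prod_{r=0}^d\Lambda_{u_r(\om)}(T_r)\prod_{u_r(\om)<u_s(\om)}(T_r-T_s).
\end{equation}
The last product is over all pairs $(r,s)$ that satisfy the stated inequality. Since $d+1\leq n^2$, we have
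$$\deg F\leq d+(d+1)(n-1)+\tfrac12d(d+1)\leq n^4.$$

When we compute $\Theta(F)(\om)$, the factors $\Lambda_u$ annihilate all summands of~\eqref{eq_F} except that of $\om$. The remaining summand is $f(\om)$ times a product of differences. This product depends only on the numbers of visits of $\widehat{\om}$ to the vertices, and hence does not depend on $\om$. Thus $\Theta(F)=Pf$.

We now show that $F(X,D)\equiv0\pmod m$ for $D=\diag(\la_1,\ldots,\la_n)$ with independent variables $\la_i$. Fix $i_0$ and $i_d$, and substitute~\eqref{eq_F} into~\eqref{eq_entry}. We obtain a sum over pairs consisting of a tour $\om$ and a sequence $(i_0,\ldots,i_d)$. A term vanishes if $i_r=i_s$ and $u_r(\om)\neq u_s(\om)$ for some $r,s$. For each of the other terms let $I$ be the set of indices that occur in the sequence, and let $n_i$ be the multiplicity of $i\in I$. There is a well-defined map $\tau$ from $I$ onto the vertices of $\widehat{\Q}$ such that $\tau(i_r)=u_r(\om)$ for all $r$.

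Collect the terms with the same $I$, $\tau$ and $(n_i)$. They have the common factor
$$\prod_{i\in I}\Lambda_{\tau(i)}(\la_i)^{n_i}\prod_{\tau(i)<\tau(i')}(\la_i-\la_{i'})^{n_in_{i'}}.$$
Write $X_{u,u'}$ for the submatrix of $X$ with rows $\tau^{-1}(u)$ and columns $\tau^{-1}(u')$, and put
$$S=\sum_{\om}f(\om)\,X_{u_0(\om),u_1(\om)}\cdots X_{u_{d-1}(\om),u_d(\om)}.$$
After the common factor is removed, the collected terms add up to the part of $S_{i_0i_d}$ with multiplicities $(n_i)$. A monomial in the entries of $X$, together with $i_0$, determines these multiplicities. So it suffices to prove that $S\equiv0\pmod m$.

In the chain of each vertex $v$ choose a vertex $v^\circ$ for which $e_v=|\tau^{-1}(v^\circ)|$ is smallest. Then
$$W+\sum_vk_ve_v\leq|I|\leq n,$$
and~\eqref{eq_weights} gives $e_*=1$. Cut each path $\widehat{\om}$ at its visits to the vertices $v^\circ$. The first and the last pieces do not depend on $\om$. Each of the other pieces corresponds to a wire $a$, say from $v$ to $v'$, and contributes an $e_v\times e_{v'}$ matrix $Z_a$ that does not depend on $\om$. Therefore
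$$S=B\Big(\sum_{\om=a_1\cdots a_W}f(\om)\,Z_{a_1}\cdots Z_{a_W}\Big)B'$$
for some matrices $B,B'$ over $R$. Expand each $Z_a$ in matrix units. The middle factor becomes an $R$-linear combination of the numbers $f[\ka]$, where $\ka$ runs over the colourings with the given numbers $e_v$. These colourings have cost at most $n$. Hence $S\equiv0\pmod m$.

It remains to pass from $D$ to $Y$. Let $U$ be one more generic matrix, and consider the homomorphism
$$\Oo\otimes R\to\Oo[x_{ij},\la_i,U_{ij},(\det U)^{-1}],\qquad X\mapsto UXU^{-1},\quad Y\mapsto UDU^{-1}.$$
It is injective modulo every prime, because diagonalizable matrices are dense over an algebraically closed field. Its target has no $\ZZ$-torsion. Removing the prime factors of $m$ one at a time, we see that an element whose image is divisible by $m$ is itself divisible by $m$. The image of $F(X,Y)$ is $UF(X,D)U^{-1}$, so $F(X,Y)\equiv0\pmod m$.
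\end{proof}

\begin{lemma}\label{lemma_criterion}
Let $\varphi$ be an integer linear form on functions on tours that vanishes on all null integer functions. Let $f$ be an integer function that is null modulo $m$ and satisfies $\varphi(f)=1$. Then there is $F^*\in\ZZ\LA x,y\RA$ of degree at most $n^4$ such that $\frac1mF^*(X,Y)$ lies in $M_n(R)$ and has order $m$ modulo $\G_n$.
\end{lemma}
\begin{proof}
Extend $\varphi$ to $\Oo$-valued functions by linearity, and put $\Phi=\varphi\circ\Theta$. The coefficient of each monomial in the $t_u$ in a null $\Oo$-valued function is a null integer function. So Lemma~\ref{lemma_down} shows that $\Phi$ vanishes on integer identities.

Write the polynomial from Lemma~\ref{lemma_up} as $F=\sum_\nu t^\nu F_\nu$, where the $t^\nu$ are distinct monomials of $\Oo$ and $F_\nu\in\ZZ\LA x,y\RA$. Then $F_\nu(X,Y)\equiv0\pmod m$ for all $\nu$, and
$$\sum_\nu t^\nu\,\Phi(F_\nu)=P.$$
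The polynomial $P$ is non-zero modulo every prime. Hence for each prime $p$ dividing $m$ there is $\nu$ with $\Phi(F_\nu)\notin p\,\Oo$. By the Chinese remainder theorem, some integer combination $F^*$ of the $F_\nu$ satisfies $\Phi(F^*)\notin p\,\Oo$ for all these primes.

Clearly $\frac1mF^*(X,Y)$ lies in $M_n(R)$, and its order modulo $\G_n$ divides $m$. Suppose that $\frac rmF^*(X,Y)=G(X,Y)$ for some $r\in\ZZ$ and $G\in\ZZ\LA x,y\RA$. Then $rF^*-mG$ is an integer identity, so $r\,\Phi(F^*)\in m\,\Oo$. Thus $m$ divides $r$.
\end{proof}

\section{The quiver of a system of constraints}\label{section4}

By a \emph{system} we mean the following data.
\begin{enumerate}
\item[$\bullet$] A non-empty finite set of \emph{bits}, each declared \emph{visible} or \emph{hidden}. An \emph{assignment} $z$ gives each bit $\beta$ a value $z(\beta)\in\{0,1\}$. A \emph{literal} is a statement $\beta=0$ or $\beta=1$.

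\item[$\bullet$] A finite list of \emph{constraints}. Each has the form ``at most $c$ of the following $s$ literals are true'', where $0\leq c<s$ and the literals involve distinct bits. Every bit occurs in some constraint. A \emph{solution} is an assignment that satisfies all constraints. The \emph{length} $L$ of the system is the total number of occurrences of literals.

\item[$\bullet$] A family of sets of bits, called \emph{windows}, such that the bits of each constraint lie in some window.
\end{enumerate}

Let $h$ be an integer function on assignments. Its \emph{marginal} on a set $B$ of bits is the function on assignments of $B$ obtained by summing $h$ over the values of the other bits. We put
$$\LA h,\beta\RA=\sum_z h(z)z(\beta),$$
and we say that $h$ is
\begin{enumerate}
\item[$\bullet$] \emph{admissible} if, for each window $B$, its marginal on $B$ vanishes at every assignment that violates a constraint with all bits in $B$;

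\item[$\bullet$] \emph{$j$-balanced} if its marginal on any set of at most $j$ visible bits is zero;

\item[$\bullet$] \emph{$j$-balanced modulo $m$} if all these marginals are divisible by $m$.
\end{enumerate}

The goal of this section is the following theorem.

\begin{theo}\label{theo_system}
Consider a system of length $L$ whose windows have at most $b$ bits, where $b\geq2$. Let $j\geq1$, $m\geq2$, and let $\beta_0$ be a bit. Assume that
\begin{enumerate}
\item[(A)] $\LA h,\beta_0\RA=0$ for every admissible $j$-balanced integer function $h$;

\item[(B)] there is an integer function $h$, supported on solutions and $j$-balanced modulo $m$, such that $\LA h,\beta_0\RA=1$.
\end{enumerate}
If $n\geq32\,b\,(j+1)L$, then the conclusion of Lemma~\ref{lemma_criterion} holds.
\end{theo}

We first define the quiver $\Q$. Besides the hub it has a vertex for each bit, a vertex for each literal, a vertex for each constraint, and one \emph{return} vertex. The wires are as follows.
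\begin{enumerate}
\item[$\bullet$] A bit $\beta$ receives one wire from the return vertex, called its \emph{live} wire, and one wire from the hub. It sends one wire to each of the literals $\beta=0$ and $\beta=1$.

\item[$\bullet$] A literal that occurs in $r\geq0$ constraints receives the wire from its bit and $r$ wires from the hub. It sends one wire to each of these $r$ constraints and one wire to the hub.

\item[$\bullet$] A constraint ``at most $c$ of $s$'' receives the $s$ wires from its literals. It sends $c$ wires to the hub and $s-c$ wires to the return vertex.

\item[$\bullet$] The return vertex receives the wires from the constraints and, for each bit, one wire from the hub. It sends the live wires and, for each wire received from a constraint, one wire to the hub.
\end{enumerate}
Every vertex other than the hub has equally many incoming and outgoing wires, so the hub does too. The literals and the return vertex are called \emph{alternating} vertices.

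For $v\neq*$ we define the weight $k_v$ and a number $d_v$ by the table
$$\begin{array}{l|c|c}
v & k_v & d_v\\ \hline
\text{visible bit} & 1 & 1\\
\text{hidden bit or constraint} & j+1 & 1\\
\text{alternating vertex} & 2b(j+1) & \deg v
\end{array}$$
and we set
$$n_1=W+j+\sum_{v\neq*}k_vd_v,\qquad k_*=n-n_1.$$

There are at most $L$ bits and at most $L$ constraints. The degrees of the literals add up to at most $3L$, and the return vertex has degree at most $2L$. So the degrees of all $v\neq*$ add up to at most $8L$. Every wire has an end outside the hub, whence $W\leq16L$. Therefore
$$n_1\leq16L+j+2(j+1)L+10\,b(j+1)L\leq16\,b(j+1)L.$$
Thus $n\geq2n_1$, and~\eqref{eq_weights} holds. The weights are chosen so that
\begin{equation}\label{eq_cost}
\text{the cost of a colouring equals }\;n-j+\sum_{v\neq*}k_v(e_v-d_v).
\end{equation}

A \emph{state} of a vertex $v\neq*$ is a bijection from its incoming wires to its outgoing wires. A tour determines a state of every such vertex, by sending each wire to the next one. Since the hub has one colour, whether a tour respects a colouring depends only on these states.

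Given states of all vertices $v\neq*$, we can follow them from wire to wire. They come from a tour if and only if this produces no cycle that avoids the hub. Indeed, a tour contains no such cycle. If there is none, then the wires split into paths from the hub to the hub, and the product of these paths in any order is a tour.

We identify states of a bit with its values: the value is $\varepsilon$ if the live wire is sent to the literal $\beta=\varepsilon$. At each alternating vertex we number the incoming and the outgoing wires. The states of all alternating vertices then form an element $\al$ of a product of symmetric groups, and $\sgn\al$ is defined.

For an integer function $g$ on tours, let $h_g(z)$ be the sum of $g(\om)$ over the tours in which $\al$ is the identity and the bits have the values $z$.

\begin{lemma}\label{lemma_sound}
If $g$ is null, then $h_g$ is admissible and $j$-balanced.
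\end{lemma}
\begin{proof}
Suppose that states are prescribed at some of the vertices $v\neq*$. At each of these vertices give the incoming wires distinct colours, and colour the outgoing wires according to the state. Use one colour at all other vertices. A tour respects this colouring if and only if it has the prescribed states. We call it the \emph{test colouring} of these states.

Prescribe the identity at all alternating vertices, and arbitrary values of at most $j$ visible bits. By~\eqref{eq_cost} the test colouring $\ka$ has cost at most $n$, so $g[\ka]=0$. The number $g[\ka]$ is the corresponding value of a marginal of $h_g$. Hence $h_g$ is $j$-balanced.

Now let $B$ be a window, and let $z_B$ be an assignment of $B$ that violates a constraint $K$ with all bits in $B$. Fix any state $\sigma$ of $K$. Denote by $\gamma(\al)$ the sum of $g(\om)$ over the tours with states $\al$ at the alternating vertices, $z_B$ on $B$, and $\sigma$ at $K$. We claim that $\gamma(\al)=0$ for all $\al$.

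Take the test colouring of $(\al,z_B,\sigma)$ and merge two colours at one alternating vertex. We have $|B|\leq b$ and $\deg K\leq b$. By~\eqref{eq_cost} the cost of the new colouring is at most
$$n-j+(j+1)b+(j+1)(b-1)-2b(j+1)\leq n.$$
Hence $\gamma(\al)+\gamma(\al')=0$, where $\al'$ is obtained from $\al$ by the transposition of the two incoming wires whose colours were merged. It follows that $\gamma(\al)=\sgn(\al)\gamma(1)$ for all $\al$.

Since $K$ is violated, the number of its true literals exceeds the number of wires from $K$ to the hub. So $\sigma$ sends the wire from some true literal $\beta=\varepsilon$ to a wire $a$ that goes to the return vertex. Choose $\al$ with the following two properties. At this literal it sends the wire from $\beta$ to the wire going to $K$. At the return vertex it sends $a$ to the live wire of $\beta$. Then the prescribed states produce the cycle
$$\beta\;\to\;(\beta=\varepsilon)\;\to\;K\;\to\;\text{return}\;\to\;\beta,$$
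which avoids the hub. No tour has these states, so $\gamma(\al)=0$ for this $\al$. The claim follows.

Summing the equalities $\gamma(1)=0$ over all $\sigma$, we find that the marginal of $h_g$ on $B$ vanishes at $z_B$. Thus $h_g$ is admissible.
\end{proof}

\begin{lemma}\label{lemma_complete}
Let $h$ be an integer function that is supported on solutions and is $j$-balanced modulo $m$. Then $h=h_f$ for an integer function $f$ on tours that is null modulo $m$.
\end{lemma}
\begin{proof}
Let $z$ be a solution. Give the bits the states $z$. At each constraint fix a state that sends the wires from all true literals to the hub; this is possible because the constraint holds.

For any $\al$ these states produce no cycle that avoids the hub. Indeed, $\Q$ becomes acyclic when the hub and the return vertex are removed. So such a cycle would leave the return vertex along a live wire. It would then pass through a bit to a true literal. From there it would go to the hub, either directly or through a constraint, which is a contradiction.

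We can therefore choose a tour $\om(\al,z)$ with these states. Put
$$f(\om(\al,z))=\sgn(\al)\,h(z),$$
and let $f$ vanish on all other tours. Then $h_f=h$.

Let $\ka$ be a colouring of cost at most $n$. Suppose first that $e_v<\deg v$ for some alternating vertex $v$. Then two wires entering $v$ have the same colour. Their transposition changes the sign of $\al$ and does not affect whether $\om(\al,z)$ respects $\ka$. Hence $f[\ka]=0$.

Otherwise $e_v\geq d_v$ for all $v\neq*$, and~\eqref{eq_cost} gives
$$\sum_{v\neq*}k_v(e_v-d_v)\leq j.$$
So $e_v=1$ for all hidden bits and all constraints, and the set $B$ of visible bits with $e_v>1$ has at most $j$ elements. A vertex with one colour imposes no condition on a tour. Thus $\om(\al,z)$ respects $\ka$ if and only if $\al$ preserves colours at the alternating vertices and $z$ preserves colours at the vertices of $B$. It follows that $f[\ka]$ is an integer multiple of a sum of values of the marginal of $h$ on $B$. Hence $f[\ka]$ is divisible by $m$.
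\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo_system}]
Put $\varphi(g)=\LA h_g,\beta_0\RA$. By Lemma~\ref{lemma_sound} and~(A), the form $\varphi$ vanishes on null integer functions. By Lemma~\ref{lemma_complete} and~(B), there is a function $f$ that is null modulo $m$ and satisfies $\varphi(f)=1$. In particular, tours exist. Lemma~\ref{lemma_criterion} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{theo_main}}\label{section5}

By Theorem~\ref{theo_system}, parts~1 and~2 of Theorem~\ref{theo_main} follow from Lemmas~\ref{lemma_linear} and~\ref{lemma_counter}, respectively. For part~1 note that $32\cdot5\cdot2\cdot28<10^4$.

\begin{lemma}\label{lemma_linear}
For every $m\geq2$ there is a system that satisfies~{\rm(A)} and~{\rm(B)} with $j=1$, $b=5$ and $L\leq28\log m$.
\end{lemma}
\begin{proof}
Let $m_0=1,m_1,\ldots,m_l$ be the binary digits of $m$, starting from the leading one. Then $1\leq l\leq\log m$. Consider the linear equations
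\begin{equation}\label{eq_horner}
\begin{gathered}
w+v_0=0,\qquad u_i+v_i=0,\qquad u'_i+v_i=0,\\
u_i+u'_i+m_{i+1}w+v_{i+1}=0\qquad(0\leq i<l)
\end{gathered}
\end{equation}
in the unknowns $w,u_i,u'_i,v_i$ $(0\leq i<l)$, where the term $v_l$ is omitted. Let $M_i$ be the number with binary digits $m_0,\ldots,m_i$. Over any abelian group these equations are equivalent to
$$u_i=u'_i=-v_i=M_iw\quad(0\leq i<l),\qquad mw=0.$$
So $w=0$ in every integer solution, whereas modulo $m$ there is a solution with $w=1$.

Each equation $E$ of~\eqref{eq_horner} has the form $\sum_{\xi\in S_E}\xi=0$, where $S_E$ is a set of at most four unknowns. Take a hidden bit $\beta_\xi$ for each unknown $\xi$ and a visible bit $\beta_E$ for each equation $E$. For each $E$, the bits $\beta_E$ and $\beta_\xi$ $(\xi\in S_E)$ form a window. On it we impose two constraints:
\begin{enumerate}
\item[$\bullet$] at most one of the literals $\beta_E=0$ and $\beta_\xi=1$ $(\xi\in S_E)$ is true;

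\item[$\bullet$] at most $|S_E|$ of the literals $\beta_E=1$ and $\beta_\xi=0$ $(\xi\in S_E)$ are true.
\end{enumerate}
Together they say that
\begin{equation}\label{eq_row}
z(\beta_E)=\sum_{\xi\in S_E}z(\beta_\xi)
\end{equation}
holds in $\ZZ$. There are $2l+1$ equations with two unknowns and $l$ further equations with at most four. Hence
$$L\leq2\big(3(2l+1)+5l\big)\leq28\,l.$$
We put $\beta_0=\beta_w$.

Let $h$ be admissible and $1$-balanced. Its marginal on the window of $E$ is supported on assignments that satisfy~\eqref{eq_row}. Therefore
$$\sum_{\xi\in S_E}\LA h,\beta_\xi\RA=\LA h,\beta_E\RA=0.$$
So the integers $\LA h,\beta_\xi\RA$ solve~\eqref{eq_horner}, and $\LA h,\beta_w\RA=0$. This proves~(A).

Let $(\mu_\xi)$ be integers that solve~\eqref{eq_horner} modulo $m$, with $\mu_w=1$. Denote by $z_0$ the zero assignment. Denote by $z_\xi$ the assignment that equals $1$ exactly on $\beta_\xi$ and on the bits $\beta_E$ with $\xi\in S_E$. All these assignments are solutions. Put
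$$h(z_\xi)=\mu_\xi,\qquad h(z_0)=-\sum_\xi\mu_\xi,$$
and let $h$ vanish elsewhere. The total sum of $h$ is zero. Its marginal on $\beta_E$ takes the values $\pm\sum_{\xi\in S_E}\mu_\xi$, which are divisible by $m$. Finally, $\LA h,\beta_w\RA=1$. This proves~(B).
\end{proof}

For part~2 we use marginals of higher order to encode exponentially many equations.

\begin{lemma}\label{lemma_counter}
For $q\geq2$ and $m=2^q-1$ there is a system that satisfies~{\rm(A)} and~{\rm(B)} with $j$, $b$ and $L$ all of size $O(\log q)$.
\end{lemma}
\begin{proof}
Put $j=\lceil\log q\rceil$. The visible bits are the $6j$ triples $(t,r,\varepsilon)$ with $t\in\{1,2,3\}$, $1\leq r\leq j$ and $\varepsilon\in\{0,1\}$. We identify an assignment of the visible bits with the set $Z$ of bits that equal $1$. For a number $0\leq i<2^j$ with binary digits $i_1,\ldots,i_j$, the set
$$I_{t,i}=\{(t,r,i_r)\,|\,1\leq r\leq j\}$$
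is called a \emph{code}. For $0\leq i<q$ define
$$U_i=I_{1,i}\cup I_{3,i},\qquad U'_i=I_{2,i}\cup I_{3,i},\qquad V_i=I_{1,i}\cup I_{2,i}\cup I_{3,i-1},$$
where $i\pm1$ is always reduced modulo $q$. We say that $Z$ is \emph{allowed} if it is one of these $3q$ sets or contains no code.

The set $Z$ contains no code if and only if for each $t$ there is $r$ such that neither $(t,r,0)$ nor $(t,r,1)$ lies in $Z$. Recognizing the sets $U_i,U'_i,V_i$ takes a bounded number of comparisons and increments of $j$-digit numbers. Hence there is a Boolean circuit with $O(j)$ gates, each with at most two inputs, that computes both predicates ``$Z$ is allowed'' and ``$Z=U_0$''.

Take a hidden bit for each gate. For each gate and each incorrect combination of its input and output values, impose the constraint that the corresponding two or three literals are not all true. Add the constraint that the first predicate is not false. Let $\beta_0$ be the bit of the second predicate, and let the set of all bits be the only window. Then $b$ and $L$ are $O(j)$. Solutions correspond bijectively to allowed sets. Admissible functions are exactly the functions $h$ on allowed sets, and $\LA h,\beta_0\RA=h(U_0)$.

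For a set $I$ of visible bits put
$$h^+(I)=\sum_{Z\supseteq I}h(Z).$$
By inclusion and exclusion, $h$ is $j$-balanced if and only if $h^+(I)=0$ whenever $|I|\leq j$. The same holds modulo $m$. For $0\leq i<q$ we have
\begin{equation}\label{eq_codes}
\begin{gathered}
h^+(I_{1,i})=h(U_i)+h(V_i),\qquad h^+(I_{2,i})=h(U'_i)+h(V_i),\\
h^+(I_{3,i})=h(U_i)+h(U'_i)+h(V_{i+1}),
\end{gathered}
\end{equation}
and $h^+(I_{t,i})=0$ for $i\geq q$.

If $h$ is $j$-balanced, then~\eqref{eq_codes} gives $h(U_{i+1})=2h(U_i)$ for all $i$ modulo $q$. Hence $(2^q-1)h(U_0)=0$, and~(A) holds.

To prove~(B), put
$$h(U_i)=h(U'_i)=2^i,\qquad h(V_i)=-2^i\qquad(0\leq i<q).$$
Then all numbers~\eqref{eq_codes} are divisible by $m$. A set $I$ with $|I|\leq j$ that is not a code contains no code, so it is allowed. We define $h$ on these sets in order of decreasing size, choosing $h(I)$ so that $h^+(I)=0$. This choice affects $h^+$ only on subsets of $I$. Put $h=0$ on the remaining sets. The resulting function is $j$-balanced modulo $m$, and $h(U_0)=1$.
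\end{proof}

Theorem~\ref{theo_main} is proved, and we turn to its corollary.

\begin{proof}[Proof of Corollary~\ref{cor_main}]
Apply Theorem~\ref{theo_main} with $m=p$ or $m=2^q-1$, respectively. The polynomial $F$ is an identity of $M_n(\FF)$. Suppose that $F=G+pF'$ for an integer identity $G$. Then $\frac1pF(X,Y)=F'(X,Y)\in\G_n$, which is impossible because $\frac1mF(X,Y)$ has order $m$. So $F$ is not congruent modulo $p$ to an integer identity. Passing to a suitable component, we can assume that $F$ is homogeneous, of degrees $r$ in $x$ and $s$ in $y$.

Integer identities hold for matrices over every commutative ring. Hence their $\FF$-span in the free algebra is closed under substitutions and is a T-ideal. A polynomial over the prime field lies in this span only if it is the reduction of an integer identity. This proves~(a).

In each multidegree the integer identities form a direct summand of the free abelian group of all polynomials. So their $\FF$-span has the same dimension as the space of identities over $\QQ$. The polynomial $F$ lies outside this span, which gives~(b).

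Let $p>n^4$ and $N\geq n^4$. Multiply the full linearization of $F$ by $N-r-s$ new variables. The result is a multilinear identity of $M_n(\FF)$ of degree $N$. Substituting $x$, $y$ and $1$ for its variables, we recover $r!\,s!\,F$. Since $r!\,s!$ is invertible modulo $p$, this multilinear identity is not congruent to an integer identity. The same dimension count proves~(c).
\end{proof}

\section{Matrices with transposition}\label{section6}

In this section $p\neq2$. An \emph{identity with transposition} in two variables is a polynomial in $x,x^T,y,y^T$ that vanishes whenever $x,y$ are replaced by matrices and $x^T,y^T$ by their transposes.

\begin{theo}\label{theo_T}
Put $n'=\lfloor n/2\rfloor$. Assume that $p\leq2^{n'/10000}$, or that $p$ divides $2^q-1$ and $n'\geq C(\log q)^3$. Then $M_n(\FF)$ has an identity with transposition, in two variables and with coefficients in $\ZZ$, that is not congruent modulo $p$ to an identity with transposition of $M_n(\ZZ)$.
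\end{theo}
\begin{proof}
Carry out the constructions of Sections~\ref{section3}--\ref{section5} with $n'$ in place of $n$, for $m=p$ or $m=2^q-1$. We obtain a function $f$, the polynomial $F$ given by~\eqref{eq_F}, and the linear map $\Phi$ from the proof of Lemma~\ref{lemma_criterion}. The map $\Phi$ vanishes on the identities of $M_{n'}(\ZZ)$. Define $H\in\Oo\LA x,y\RA$, homogeneous of degree $d$ in $x$, by
$$\widetilde{H}=\widetilde{F}\prod_{0\leq r\leq s\leq d}(T_r+T_s).$$
The new factor is symmetric in $T_0,\ldots,T_d$. Hence $\Theta(H)=P'f$, where $P'$ is the product of $P$ and some sums $t_u+t_{u'}$. Since $p\neq2$, the element $\Phi(H)=P'$ is non-zero modulo $p$.

Consider the $n\times n$ matrix
$$D=\diag(\la_1,\ldots,\la_{n'},-\la_1,\ldots,-\la_{n'}),$$
with one more diagonal entry $0$ if $n$ is odd, and expand $H(X,D)$ by~\eqref{eq_entry}. The new factor annihilates every term that involves the zero eigenvalue or two opposite eigenvalues. So each remaining term involves at most $n'$ indices. The new factor is also constant on each group of terms collected in the proof of Lemma~\ref{lemma_up}. That proof used the size of the matrices only to bound $|I|$. It therefore gives $H(X,D)\equiv0\pmod p$.

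Over the algebraic closure of $\FF$, the skew-symmetric matrices with $n$ distinct eigenvalues are dense among all skew-symmetric matrices. Each of them is conjugate to a matrix of the form $D$. Write $H=\sum_\nu t^\nu H_\nu$ with $H_\nu\in\ZZ\LA x,y\RA$. It follows that every $H_\nu(x,y-y^T)$ is an identity with transposition of $M_n(\FF)$. Choose $\nu$ such that $\Phi(H_\nu)\notin p\,\Oo$.

Suppose that $H_\nu(x,y-y^T)$ is congruent modulo $p$ to an identity with transposition $G(x,x^T,y,y^T)$ of $M_n(\ZZ)$. Then $G$ also holds in $M_n(\CC)$. Over $\CC$, transposition is isomorphic to the adjoint involution of a split symmetric form. For this involution and $A\in M_{n'}(\CC)$, the adjoint of the block matrix $\diag(A,0)$ is $\diag(0,A^T)$; here a zero row and column are added if $n$ is odd.

Substitute two such block matrices for $x$ and $y$ in $G$, and look at the upper left block. We see that $G(x,0,y,0)$ is an identity of $M_{n'}(\ZZ)$, so $\Phi$ vanishes on it. But $G(x,0,y,0)\equiv H_\nu(x,y)\pmod p$. This contradicts the choice of $\nu$.
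\end{proof}

\begin{thebibliography}{99}

\bibitem{ADKT} T. Asparouhov, V. Drensky, P. Koev, D. Tsiganchev, {\it Generic $2\times2$ matrices in positive characteristic}, J.~Algebra {\bf 225} (2000), 451--486.

\bibitem{CK} J. Colombo, P. Koshlukov, {\it Identities with involution for the matrix algebra of order two in characteristic $p$}, Israel J.~Math. {\bf 146} (2005), 337--355.

\bibitem{DP} C. De Concini, C. Procesi, {\it The invariant theory of matrices}, University Lecture Series {\bf 69}, Amer. Math. Soc., 2017.

\bibitem{Donkin} S. Donkin, {\it Invariants of several matrices}, Invent.~Math. {\bf 110} (1992), 389--401.

\bibitem{Santos} I. Ferreira dos Santos, {\it On multilinear polynomial identities for $2\times2$ matrices in characteristic $2$}, arXiv:2609.25362.

\bibitem{Formanek} E. Formanek, {\it Central polynomials for matrix rings}, J.~Algebra {\bf 23} (1972), 129--132.

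\bibitem{Kemer} A.R. Kemer, {\it On some problems in PI-theory in characteristic $p$ connected with dividing by $p$}, Proceedings of the Third International Algebra Conference (Tainan, 2002), Kluwer, 2003, 53--66.

\bibitem{KA} A.R. Kemer, I.V. Averyanov, {\it Conjecture of Procesi for $2$-generated algebra of generic $3\times3$ matrices}, J.~Algebra {\bf 299} (2006), 151--170.

\bibitem{Lopatin} A.A. Lopatin, {\it Matrix identities with forms}, arXiv:1204.5554.

\bibitem{Papadimitriou} C.H. Papadimitriou, {\it The serializability of concurrent database updates}, J.~ACM {\bf 26} (1979), 631--653.

\bibitem{Procesi67} C. Procesi, {\it Non-commutative affine rings}, Atti Accad. Naz. Lincei Mem. Cl. Sci. Fis. Mat. Natur. (8) {\bf 8} (1967), 239--255.

\bibitem{Procesi76} C. Procesi, {\it The invariant theory of $n\times n$ matrices}, Adv.~Math. {\bf 19} (1976), 306--381.

\bibitem{Razmyslov} Yu.P. Razmyslov, {\it Trace identities of full matrix algebras over a field of characteristic zero}, Izv. Akad. Nauk SSSR Ser. Mat. {\bf 38} (1974), 723--756 (Russian).

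\bibitem{Schelter} W. Schelter, {\it On a question concerning generic matrices over the integers}, J.~Algebra {\bf 96} (1985), 48--53.

\bibitem{Swan} R.G. Swan, {\it An application of graph theory to algebra}, Proc. Amer. Math. Soc. {\bf 14} (1963), 367--373.

\bibitem{Williamson} G. Williamson, {\it Schubert calculus and torsion explosion}, J.~Amer. Math. Soc. {\bf 30} (2017), 1023--1046.

\bibitem{Zubkov} A.N. Zubkov, {\it On a generalization of the Razmyslov--Procesi theorem}, Algebra and Logic {\bf 35} (1996), 241--254.

\end{thebibliography}
\end{document}
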